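\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ind}{\mathbf{1}}
\def\bpf{\noindent{\sc Proof: }}
\def\epf{\hbox{}\nobreak\hfill\vrule width 2mm height 2mm depth 0mm\par\goodbreak\smallskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Branching processes with interaction: a short proof of the generalized Ray--Knight theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ba and Pardoux have shown that the Feller diffusions with a nonlinear drift $f$, taken jointly for all initial masses, are distributed as the local times of a reflected Brownian motion $H$ with drift $\frac12f'(L_s(H_s))$. We give a short proof of this theorem, including weak existence and uniqueness of $H$. It rests on one change of measure, which is both a Girsanov transformation of the path and a deterministic shift of the white noise driving its local times. The case $f=0$ is proved directly from the strong Markov property, without any time change.
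\end{abstract}

{\small
\noindent{\sc Keywords}: Ray--Knight theorem, local time drift, Feller diffusion with interaction, white noise.

\noindent\emph{AMS subject classification.} (Primary) {\tt 60J55, 60J80} (Secondary) {\tt 60H10}.}

\section*{Introduction}
In a large population whose members reproduce independently and critically, the total mass follows Feller's branching diffusion. If they also compete or cooperate, a nonlinear drift appears, and the progeny of an initial mass $x$ is described by
\begin{equation}\label{eqZ}
Z^x_t=x+\int_0^tf(Z^x_r)dr+2\int_0^t\int_0^{Z^x_r}W(dr,du),
\end{equation}
with the same white noise $W$ on $\R_+^2$ for all $x\ge0$. The basic example is the logistic drift $f(z)=\theta z-\gamma z^2$, see Lambert \cite{La}. Our standing assumption is the one made for the Ray--Knight theorem of Ba and Pardoux \cite{BP}.

\smallskip
\noindent\textbf{Hypothesis B:} $f\in C^1(\R_+;\R)$, $f(0)=0$, and $f'\le\beta$ for some $\beta>0$.
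\smallskip

The genealogy of this population is coded by a solution of
\begin{equation}\label{eqH}
H_s=B_s+\frac12\int_0^sf'(L_r(H_r))dr+\frac12L_s(0).
\end{equation}
Here $B$ is a Brownian motion and $L_s(t)$ is the local time of $H$ at time $s$ and level $t$. Put $S_x=\inf\{s:L_s(0)>x\}$ and $S=\sup_xS_x$. Assume the subcriticality condition
\begin{equation}\label{Lambda}
\Lambda(f):=\int_1^\infty\exp\Big(-\frac12\int_1^u\frac{f(r)}rdr\Big)du=\infty .
\end{equation}
The main result of \cite{BP} (Theorem 3.8, together with Proposition 3.7, in the arXiv version) states that \eqref{eqH} then has a unique weak solution on $[0,S)$, and that the fields $\{L_{S_x}(t)\}$ and $\{Z^x_t\}$ have the same law. We prove it again, under the same assumptions, as Theorem \ref{thRK} below.

The logistic case was obtained by Le, Pardoux and Wakolbinger \cite{LePW} through a discrete approximation, and by Pardoux and Wakolbinger \cite{PW} through the method of Norris, Rogers and Williams \cite{NRW}. The proof in \cite{BP} follows the second route. It begins with $f'$ of linear growth, using exponential moments of $L_s(H_s)^2$, and reflects $H$ below a level $K$ in order to make it recurrent. The local times are analysed in the excursion filtration, which is defined by time changes. The growth condition and the barrier are then removed one after the other. All this is done in the presence of an arbitrary second population, so that the joint law in $x$ can be recovered from a Markov property. General interactions are also treated in the monograph \cite{Pa}. Li, Pardoux and Wakolbinger \cite{LiPW} allow jumps, and replace the barrier by an additional drift. Berestycki, Fittipaldi and Fontbona \cite{BFF} give a different representation, by pruning, for a class of concave $f$.

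Our starting point is a discovery of A\"{\i}d\'ekon, Hu and Shi \cite{AHS}. When $f=0$, the formula $W(g)=\int_0^\infty g(H_s,L_s(H_s))dB_s$ defines a white noise, and the local times solve \eqref{eqZ} with that noise. We observe that
\[
\exp\Big(W(g)-\frac12\|g\|^2\Big)
\]
can then be read in two ways. As a Girsanov density, it gives $H$ the drift $g(H_s,L_s(H_s))$. As a Cameron--Martin density, it adds $g(t,u)\,dt\,du$ to $W$, and so it gives $Z^x$ the drift $2\int_0^{Z^x_t}g(t,u)du$, for all $x$ at once. We take $g(t,u)=f'(u)/2$ on a large square, and $g=0$ elsewhere. A population which dies out fits into such a square, so the truncation is removed by monotone convergence. Thus we need no exponential moments of local times, no barrier, no comparison theorem and no Markov property in $x$. For linear $f$, a reduction to $f=0$ by Girsanov's theorem is already in Delmas \cite{De}.

We do not quote the case $f=0$. In \cite{AHS}, and in its extensions \cite{LLZ,Wa}, it is proved by splitting the path into two time changed processes, above and below a level. We use instead one application of the strong Markov property, at the end of a single excursion. Apart from textbook stochastic calculus \cite{RY,W86}, the only result which we take for granted is the theorem of Dawson and Li \cite{DL} that defines $Z^x$.

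Section 1 contains the definitions and two elementary facts about \eqref{eqZ}. Section 2 treats the case $f=0$. The change of measure and the proof of the theorem are in section 3.

\section{The continuous model}
\subsection{The population process}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\R_+^2)$. A function $g(r,u)$ \emph{lives below} $t$ if it vanishes for $r>t$, and \emph{lives above} $t$ if it vanishes for $r\le t$. A white noise in a filtration $(\G_t)$ is a linear family of centered Gaussian variables $W(g)$, $g\in L^2(\R_+^2)$, with variances $\|g\|^2$, such that $W(g)$ is $\G_t$--measurable if $g$ lives below $t$, and independent of $\G_t$ if $g$ lives above $t$. The same then holds for $(\G_{t+})$, so right continuity of the filtration may be assumed when needed.

Call $h=F\ind_A$ \emph{elementary} if $A=(a,b]\times C$ is a bounded rectangle and $F$ is bounded and $\G_a$--measurable. The integral $\int h\,dW$ is the extension of $F\ind_A\mapsto FW(\ind_A)$, by linearity and isometry, to all predictable $h$ with $\E\|h\|^2<\infty$, see \cite[Chapter 2]{W86}.

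For each $x\ge0$, equation \eqref{eqZ} has a unique nonnegative strong solution. This is \cite[Theorem 2.5]{DL}, which applies because $f(z)$ is $\beta z$ minus a continuous nondecreasing function vanishing at $0$. In particular the law of $\{Z^x_t,\ t,x\ge0\}$ does not depend on the white noise which is used. Since $e^{-\beta t}Z^x_t$ is a nonnegative supermartingale, $Z^x$ stays at $0$ after the time
\[
\zeta_x=\inf\{t\ge0:Z^x_t=0\}.
\]
We need uniqueness in a local form. The argument is that of Le Gall \cite{LG}.

\begin{lemma}\label{leUniq}
If a continuous, nonnegative, $(\G_t)$--adapted process $Y$ satisfies \eqref{eqZ} up to a stopping time $\sigma$, then a.s. $Y=Z^x$ on $[0,\sigma]$.
\end{lemma}
\bpf
Let $U_t=Y_{t\wedge\sigma}-Z^x_{t\wedge\sigma}$, and let $\ell^a_t$ be its local times. Since $d\langle U\rangle_t\le4|U_t|dt$, we have $\int_0^\infty a^{-1}\ell^a_t\,da\le4t$, so $\ell^0_t=0$ by right continuity in $a$. Tanaka's formula and $f'\le\beta$ now show that $e^{-\beta t}|U_t|$ is a nonnegative local supermartingale. It starts from $0$, hence it vanishes.
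\epf

The role of \eqref{Lambda} is explained by the usual scale function argument, which is also used in \cite{BP}.

\begin{lemma}\label{leExt}
If $\Lambda(f)=\infty$, then $\zeta_x<\infty$ a.s. for every $x\ge0$.
\end{lemma}
\bpf
Write $Z=Z^x$. The function $\varphi(z)=\int_0^z\exp(-\frac12\int_1^u\frac{f(r)}rdr)du$ is an increasing $C^2$ bijection of $\R_+$, and $2z\varphi''+f\varphi'=0$. So $\varphi(Z)$ is a nonnegative local martingale. It converges, and its total bracket $4\int_0^\infty\varphi'(Z_t)^2Z_tdt$ is finite. Therefore $Z_t$ has a finite limit, and this limit is $0$. For $t<\zeta_x$, It\^o's formula gives
\[
\sqrt{Z_t}=\sqrt x+w_t+\int_0^t\frac{f(Z_r)-1}{2\sqrt{Z_r}}dr,
\]
where $w$ is a continuous martingale with bracket $t\wedge\zeta_x$. On $\{\zeta_x=\infty\}$ the integrand is eventually negative and $\liminf_{t\to\infty} w_t=-\infty$ a.s. The left side is nonnegative, so this event is negligible.
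\epf

\subsection{The exploration process}
A \emph{weak solution of \eqref{eqH} on $[0,S)$} is a continuous, nonnegative, adapted process $\{H_s,\ s<S\}$ on some filtered probability space, such that for each $x$ the process $H_{\cdot\wedge S_x}$ is a semimartingale, and \eqref{eqH} holds up to time $S_x$ with $B_{\cdot\wedge S_x}$ a continuous martingale of bracket $s\wedge S_x$ starting from $0$. We do not assume that $S_x$ is finite.

Local times are taken right continuous in the level. They are then jointly continuous in $s<S$ and $t\ge0$, by \cite[Theorem VI.1.7]{RY}. The extended occupation times formula \cite[Exercise VI.1.15]{RY}, followed by the substitution $u=L_r(t)$, gives for every Borel $g\ge0$
\begin{equation}\label{occ}
\int_0^sg(H_r,L_r(H_r))dr=\int_0^\infty dt\int_0^{L_s(t)}g(t,u)du .
\end{equation}

We shall localize by means of the stopping times
\[
T_n=\inf\Big\{s<S:\ H_s\vee\sup_{t\ge0}L_s(t)\ge n\Big\},\qquad\inf\emptyset=\infty .
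\]
Formula \eqref{occ} with $g=1$ shows that $S_x\wedge T_n\le n^2$. Let $\Gamma_n$ be the set of continuous functions from $\R_+$ to $[0,n)$ whose support is a compact subset of $[0,n)$. For $s>0$ the support of $L_s(\cdot)$ is $[0,\max_{r\le s}H_r]$, so that
\begin{equation}\label{box}
\{S_x<T_n\}=\{S_x<\infty,\ L_{S_x}(\cdot)\in\Gamma_n\}.
\end{equation}
These events increase to $\{S_x<\infty\}$ as $n\to\infty$.

\section{The case without interaction}\label{secFree}
In this section $B$ is a Brownian motion under $\P$, $(\F_s)$ is its augmented filtration, and $H=B+\frac12L(0)$ is $B$ reflected at $0$. By recurrence, $S_x<\infty$ and $L_\infty(t)=\infty$ for all $x$ and $t$. For $x,t\ge0$ and $g\in L^2(\R_+^2)$ we set, following \cite{AHS},
\[
Y^x_t=L_{S_x}(t),\qquad M^g_s=\int_0^sg(H_r,L_r(H_r))dB_r,\qquad W(g)=M^g_\infty .
\]
By \eqref{occ}, $\langle M^g\rangle_\infty=\|g\|^2$ is a constant. Hence $D^g=\exp(M^g-\frac12\langle M^g\rangle)$ is a uniformly integrable martingale, and
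\begin{equation}\label{Dg}
D^g_\infty=\exp\Big(W(g)-\frac12\|g\|^2\Big).
\end{equation}
Tanaka's formula reads
\[
H_s\wedge t=\int_0^s\ind_{\{H_r\le t\}}dB_r+\frac12L_s(0)-\frac12L_s(t).
\]
Taking expectations at time $s\wedge S_x$ and letting $s\to\infty$, we get $\E Y^x_t\le x$. Taking $s=S_x$, we get
\begin{equation}\label{tanaka}
Y^x_t=x+2N^x_t,\quad\text{where}\quad N^x_t=\int_0^{S_x}\ind_{\{H_r\le t\}}dB_r .
\end{equation}
Let $\G_t$ be generated by the null sets, the variables $Y^x_r$ with $r\le t$ and $x\ge0$, and the variables $W(g)$ with $g$ living below $t$. The next statement is the theorem of \cite{AHS} in the setting of reflected Brownian motion.

\begin{proposition}\label{prFree}
$W$ is a white noise in the filtration $(\G_t)$, and for each $x\ge0$,
\begin{equation}\label{eqY}
Y^x_t=x+2\int_0^t\int_0^{Y^x_r}W(dr,du),\qquad t\ge0 .
\end{equation}
\end{proposition}

The proof uses the following orthogonality property. Its analogue for the excursion filtration is classical, see \cite{W78,Je,NRW}.

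\begin{lemma}\label{leOrth}
Fix $t\ge0$. Let $M=\int_0^\cdot m_rdB_r$ be a uniformly integrable $(\F_s)$--martingale such that $m_r=0$ whenever $H_r\le t$. Then $\E(M_\infty\mid\G_t)=0$.
\end{lemma}
\bpf
Fix $s\ge0$, and let $\tau=\inf\{r\ge s:H_r\le t\}$. The Brownian motion $B'=B_{\tau+\cdot}-B_\tau$ is independent of $\F_\tau$. We claim that
\begin{equation}\label{skip}
\G_t\subset\F_s\vee\sigma(B').
\end{equation}
By \eqref{tanaka}, and since $\{r\le S_x\}=\{L_r(0)\le x\}$, the $\sigma$--field $\G_t$ is generated by integrals $\int_0^\infty\psi(H_r,L_r(H_r),L_r(0))dB_r$, where the Borel function $\psi$ vanishes when its first argument exceeds $t$. Split such an integral at $s$ and $\tau$. The first piece is $\F_s$--measurable. Since $H>t$ on $[s,\tau)$, the second piece is zero, and $L_\tau=L_s$ on $[0,t]$. The third piece is therefore
\[
\int_0^\infty\psi\big(H'_r,\,L_s(H'_r)+L'_r(H'_r),\,L_s(0)+L'_r(0)\big)dB'_r,
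\]
where $H'=H_{\tau+\cdot}$ is the reflection at $0$ of $(H_s\wedge t)+B'$, and $L'$ is its local time. This expression involves only $\F_s$ and $B'$, which proves \eqref{skip}.

Let now $F$ be bounded and $\G_t$--measurable. The martingale $F_r=\E(F\mid\F_r)$ is continuous, because the filtration is Brownian. From \eqref{skip} and the independence of $B'$ and $\F_\tau$ we obtain $F_\tau=F_s$, hence $\langle F\rangle_\tau=\langle F\rangle_s$ a.s. As $s$ runs over the rationals, the intervals $[s,\tau)$ cover $\{r:H_r>t\}$. So $d\langle F\rangle$ does not charge this set, whereas $d\langle M\rangle$ is carried by it. It follows that $\langle F,M\rangle=0$. Thus $F_rM_r$ is a local martingale of class (D), and $\E(FM_\infty)=0$.
\epf

\noindent{\sc Proof of Proposition \ref{prFree}: }
If $g$ lives above $t$ and $\lambda\in\R$, the lemma applies to $D^{\lambda g}-1$. By \eqref{Dg},
\[
\E\big(e^{\lambda W(g)}\mid\G_t\big)=e^{\lambda^2\|g\|^2/2}.
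\]
Hence $W$ is a white noise in $(\G_t)$.

Fix $x$ and $t$, write $N=N^x$, and let $k(r,u)=\ind_{\{r\le t,\ u\le Y^x_r\}}$. This function is $(\G_r)$--predictable, since $Y^x$ is continuous and adapted. By It\^o's isometry and \eqref{occ},
\begin{equation}\label{var}
\E N_t^2=\E\|k\|^2\le xt .
\end{equation}
We claim that for every predictable $h$ living below $t$, with $\E\|h\|^2<\infty$,
\begin{equation}\label{cov}
\E\Big(N_t\int h\,dW\Big)=\E\,(k,h).
\end{equation}
Both sides are linear and continuous in $h$. So we may suppose that $h=F\ind_A$ is elementary, with $A=(a,b]\times C$ and $b\le t$. Consider the $L^2$--bounded martingales
\[
U=M^{\ind_A},\qquad V=\int_0^{\cdot\wedge S_x}\ind_{\{a<H_r\le t\}}dB_r .
\]
Then $U_\infty=W(\ind_A)$, $V_\infty=N_t-N_a$, and $\langle U,V\rangle_\infty=(k,\ind_A)$ by \eqref{occ}. Lemma \ref{leOrth} at level $a$, applied to $UV-\langle U,V\rangle=\int U\,dV+\int V\,dU$, gives
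\[
\E\big(FW(\ind_A)(N_t-N_a)\big)=\E\big(F\,(k,\ind_A)\big).
\]
Moreover $\E(FN_aW(\ind_A))=0$, because $FN_a$ is $\G_a$--measurable. This proves \eqref{cov}.

Now \eqref{var}, and \eqref{cov} with $h=k$, yield
\[
\E\Big(N_t-\int k\,dW\Big)^2=\E\|k\|^2-2\E\|k\|^2+\E\|k\|^2=0 .
\]
In view of \eqref{tanaka}, this is \eqref{eqY} for a fixed $t$. Both sides of \eqref{eqY} are continuous in $t$.
\epf

\section{Ray--Knight representation with interaction}
\subsection{The change of measure}
We keep the notation of section \ref{secFree}. The Girsanov exponential associated with \eqref{eqH} is the positive local martingale
\[
G_s=\exp\Big(\frac12\int_0^sf'(L_r(H_r))dB_r-\frac18\int_0^sf'(L_r(H_r))^2dr\Big).
\]
The following identity does not require \eqref{Lambda}.

\begin{proposition}\label{prShift}
Let $0\le x_1<\dots<x_p=x$, and let $\Phi\ge0$ be a Borel function on $C(\R_+;\R_+)^p$. Then
\begin{equation}\label{main}
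\E\big[G_{S_x}\Phi(Y^{x_1},\dots,Y^{x_p})\big]=\E\big[\Phi(Z^{x_1},\dots,Z^{x_p});\ \zeta_x<\infty\big].
\end{equation}
\end{proposition}
\bpf
For $n\ge1$, let
\[
g_n(t,u)=\frac12f'(u)\ind_{[0,n]^2}(t,u),\qquad\P_n=D^{g_n}_\infty\cdot\P .
\]
The probability $\P_n$ is equivalent to $\P$. Under $\P_n$, $W^n(g)=W(g)-(g,g_n)$ is a white noise in $(\G_t)$. Indeed, let $g$ live above $t$ and let $F$ be bounded and $\G_t$--measurable. Using \eqref{Dg} and splitting $g_n$ into its parts below and above $t$, we get the Cameron--Martin formula
\[
\E_n\big(Fe^{W(g)}\big)=\E_n(F)\,e^{(g,g_n)+\|g\|^2/2}.
\]
Since $f(0)=0$, equation \eqref{eqY} becomes, for every $y\ge0$,
\[
Y^y_t=y+\int_0^{t\wedge n}f(Y^y_r\wedge n)dr+2\int_0^t\int_0^{Y^y_r}W^n(dr,du).
\]
Let $Z^{n,y}$ be the solution of \eqref{eqZ} under $\P_n$, driven by $W^n$ and starting from $y$. By Lemma \ref{leUniq}, $Y^y=Z^{n,y}$ up to the time $\sigma=n\wedge\inf\{t:Y^y_t\ge n\}$. If one of these two paths belongs to $\Gamma_n$, then $\sigma=n$ and both paths vanish at $n$. Both are absorbed at $0$ (by \eqref{eqY}, $Y^y$ is a nonnegative $\P$--martingale), so they are then equal on all of $\R_+$.

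In particular $\{Y^x\in\Gamma_n\}=\{Z^{n,x}\in\Gamma_n\}$ a.s. On this event each $Y^{x_i}$ belongs to $\Gamma_n$, because $Y^{x_i}\le Y^x$, and so $Y^{x_i}=Z^{n,x_i}$. Therefore
\[
\E_n\big[\Phi(Y^{x_1},\dots,Y^{x_p});\ Y^x\in\Gamma_n\big]=\E\big[\Phi(Z^{x_1},\dots,Z^{x_p});\ Z^x\in\Gamma_n\big].
\]
The density of $\P_n$ on $\F_{S_x}$ is $D^{g_n}_{S_x}$, and $D^{g_n}=G$ on $[0,T_n]$. By \eqref{box}, the left side is thus
\[
\E\big[G_{S_x}\Phi(Y^{x_1},\dots,Y^{x_p});\ S_x<T_n\big].
\]
As $n\to\infty$, the events $\{S_x<T_n\}$ increase to an event of $\P$--probability one, and the events $\{Z^x\in\Gamma_n\}$ increase to $\{\zeta_x<\infty\}$. Monotone convergence gives \eqref{main}.
\epf

\subsection{Weak existence and uniqueness for \eqref{eqH}}
From now on $\Lambda(f)=\infty$. Lemma \ref{leExt} and \eqref{main} with $\Phi=1$ show that $\E G_{S_x}=1$. So $G_{\cdot\wedge S_x}$ is a uniformly integrable martingale, and $\Q_x=G_{S_x}\cdot\P$ is a probability. What remains is the standard use of Girsanov's theorem. For uniqueness we localize it, as in \cite{PW}.

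\begin{proposition}\label{prWeak}
Equation \eqref{eqH} has a weak solution on $[0,S)$. For any such solution and any $x\ge0$, the time $S_x$ is a.s. finite, and the path stopped at $S_x$ has the law of $H_{\cdot\wedge S_x}$ under $\Q_x$. In particular the solution is unique in law.
\end{proposition}
\bpf
\emph{Existence.} For every integer $j\ge1$, Girsanov's theorem shows that $H$ solves \eqref{eqH} up to time $S_j$ under $\Q_j$. Moreover $\Q_{j+1}=\Q_j$ on $\F_{S_j}$. Apply Kolmogorov's extension theorem to the variables $(S_j,H_{\cdot\wedge S_j})$, $j\ge1$, which take values in the Polish space $\R_+\times C(\R_+;\R_+)$. We obtain a sequence of stopped paths, each extending the previous one, the $j$th being distributed as under $\Q_j$. They define a process on $[0,S)$. This process is a weak solution in its own filtration, since solving \eqref{eqH} up to time $S_j$ is a property of the law of the stopped path.

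\emph{Uniqueness.} Let $\tilde H$ be a weak solution under $\tilde\P$, and mark with a tilde the objects attached to it. Fix $x$ and $n$, and put $\rho=\tilde S_x\wedge\tilde T_n\le n^2$. Enlarging the space, we continue $\tilde B$ after time $\rho$ by an independent Brownian motion. The process $\theta_s=\frac12f'(\tilde L_s(\tilde H_s))\ind_{\{s\le\rho\}}$ is bounded. Hence $B=\tilde B+\int_0^\cdot\theta_sds$ is a Brownian motion under
\[
\P=\exp\Big(-\int_0^\rho\theta_sd\tilde B_s-\frac12\int_0^\rho\theta_s^2ds\Big)\cdot\tilde\P .
\]
Define $H$, $L$, $S_x$, $T_n$ and $G$ from this $B$, as above. On $[0,\rho]$ we have $\tilde H=B+\frac12\tilde L(0)$, so $\tilde H=H$ there by Skorokhod's lemma \cite[Lemma VI.2.1]{RY}. Almost surely, $S_x$ is the only time $s$ at which $L_s(0)=x$. Consequently $\rho=S_x\wedge T_n$ and $\{\tilde S_x<\tilde T_n\}=\{S_x<T_n\}$ a.s. Since $d\tilde\P/d\P=G_\rho$, we get for every Borel $\Psi\ge0$
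\[
\tilde\E\big[\Psi(\tilde H_{\cdot\wedge\tilde S_x});\ \tilde S_x<\tilde T_n\big]=\E\big[G_{S_x}\Psi(H_{\cdot\wedge S_x});\ S_x<T_n\big].
\]
The right side depends only on the law of Brownian motion. Letting $n\to\infty$,
\[
\tilde\E\big[\Psi(\tilde H_{\cdot\wedge\tilde S_x});\ \tilde S_x<\infty\big]=\E\big[G_{S_x}\Psi(H_{\cdot\wedge S_x})\big].
\]
The choice $\Psi=1$ gives $\tilde\P(\tilde S_x<\infty)=1$, and a general $\Psi$ then identifies the law of the stopped path.
\epf

\subsection{The Ray--Knight theorem}
\begin{theorem}[Ba and Pardoux]\label{thRK}
Assume Hypothesis {\bf B} and $\Lambda(f)=\infty$. Then \eqref{eqH} has a weak solution on $[0,S)$, which is unique in law. For this solution every $S_x$ is a.s. finite, and
\[
\{L_{S_x}(t),\ t\ge0,\ x\ge0\}\stackrel{(d)}{=}\{Z^x_t,\ t\ge0,\ x\ge0\}.
\]
\end{theorem}
\bpf
Only the identity in law remains to be shown. Let $0\le x_1<\dots<x_p=x$. The vector $(L_{S_{x_1}}(\cdot),\dots,L_{S_{x_p}}(\cdot))$ is a measurable function of the path stopped at $S_x$. By Proposition \ref{prWeak}, it has the law of $(Y^{x_1},\dots,Y^{x_p})$ under $\Q_x$. By Proposition \ref{prShift} and Lemma \ref{leExt}, this is the law of $(Z^{x_1},\dots,Z^{x_p})$.
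\epf

Since $S_x=\int_0^\infty L_{S_x}(t)dt$, we also recover the description in \cite{BP} of the exploration time as a total mass.

\begin{corollary}
Under the assumptions of Theorem \ref{thRK}, the processes $\{S_x,\ x\ge0\}$ and $\{\int_0^\infty Z^x_tdt,\ x\ge0\}$ have the same law.
\end{corollary}

\end{document}
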